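\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\st}{{}^{*}}
\newcommand{\Pc}{\mathrm{Pc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\begin{abstract}
We prove the conjecture of Andr\'e and Paolini that a group which is generated by finitely many torsion elements, and is elementarily equivalent to a Coxeter group of finite rank, is itself a Coxeter group. This was known when every irreducible component is finite, affine or hyperbolic. Firstly, we show that the $\forall\exists$-theory of the Coxeter group already forces the conclusion, and that it has only finitely many models of this kind. Secondly, we show that every even Coxeter group of finite rank, and so every right-angled one, is the only such model of its theory. The proof realizes the given group as a reflection subgroup of a larger Coxeter group. It extends an argument which M\"uhlherr, Paolini and Shelah used for elementary subgroups of right-angled Coxeter groups.
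\end{abstract}

\title{Torsion-Generated Models of Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

One lesson of the solution of Tarski's problem by Sela \cite{sela6} and by Kharlampovich and Myasnikov \cite{km} is that a finitely generated group can have the first-order theory of a free group without being free. Coxeter groups behave in the same way: by \cite{sela10}, the free product $W_3$ of three groups of order two is elementarily equivalent to $W_3 * \mathbb{Z}$. The second group, however, is not generated by its torsion. Andr\'e and Paolini call a group {\em finitely torsion-generated} if it is generated by finitely many elements of finite order, and they conjectured that nothing else can go wrong:

\begin{conjecture}[{\cite[Conjecture~1.3]{ap}}]\label{conj}
If $W$ is a Coxeter group of finite rank and $G$ is a finitely torsion-generated group elementarily equivalent to $W$, then $G$ is a Coxeter group.
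\end{conjecture}

The best results in this direction that we are aware of are the following.

\begin{fact}\label{known}
\begin{enumerate}[(a)]
\item Conjecture~\ref{conj} holds if each irreducible component of $W$ is finite, affine or Gromov hyperbolic (see \cite{ap}, which relies on \cite{ps} for the affine components).
\item If $W$ is hyperbolic, then its theory has finitely many finitely torsion-generated models. If $W$ is hyperbolic and even, then $W$ is the only one (see \cite{ap}).
\item Elementarily equivalent even Coxeter groups of finite rank are isomorphic (see \cite{ap}, and \cite{ckr} for the right-angled case).
\end{enumerate}
\end{fact}

This leaves the conjecture open, for instance, for every irreducible right-angled Coxeter group which contains $\mathbb{Z}^2$. Our first main result settles it in general, under a weaker assumption.

\begin{theorem}\label{main}
Let $W$ be a Coxeter group of finite rank, and let $G$ be a finitely torsion-generated group which satisfies every $\forall\exists$-sentence true in $W$. Then $G$ is a Coxeter group of finite rank. In particular, Conjecture~\ref{conj} is true.
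\end{theorem}

Theorem~\ref{main} comes from a more precise statement about subgroups of a non-principal ultrapower $\st W$ of $W$.

\begin{theorem}\label{criterion}
Let $(W,S)$ be a Coxeter system of finite rank, and let $G$ be a finitely torsion-generated, existentially closed subgroup of $\st W$. Then $G$ has a finite Coxeter generating set whose reflections are exactly the reflections of $\st W$ that lie in $G$.
\end{theorem}

In Theorem~\ref{main} one cannot conclude that $G \cong W$, since \cite{ap} contains two non-isomorphic Coxeter groups with the same $\forall\exists$-theory. But we can remove hyperbolicity from both halves of Fact~\ref{known}(b).

\begin{corollary}\label{finitely_many}
For each $W$, there are only finitely many groups $G$ as in Theorem~\ref{main}, up to isomorphism.
\end{corollary}

\begin{theorem}\label{even}
Let $W$ be an even Coxeter group of finite rank, for example a right-angled one. Then every finitely torsion-generated group with the same $\forall\exists$-theory as $W$ is isomorphic to $W$.
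\end{theorem}

Our starting point is the proof of \cite[Theorem~1.9]{mps}. There M\"uhlherr, Paolini and Shelah transfer factorizations into reflections from a reflection independent right-angled Coxeter group to an elementary subgroup. The subgroup is then generated by reflections, and so it is a Coxeter group by the theorem of Deodhar and Dyer. For subgroups of $\st W$ the first half of this argument survives, and in Lemma~\ref{key} we sharpen it: the intersection of $G$ with {\em any} parabolic subgroup is generated by reflections. The second half fails. For example, three reflections in the ultrapower of the infinite dihedral group can generate $\mathbb{Z}^2 \rtimes \{\pm 1\}$.

We therefore remove the non-standard part of the embedding, treating the irreducible parabolic subgroups one at a time, from the largest to the smallest. At each stage $G$ acts on a tree. Lemma~\ref{key} splits the relevant vertex groups as products $A \times K$, with $A$ inside the ultrapower of a single irreducible parabolic subgroup, and this is what replaces the hyperbolicity of $W$. We shorten the one-ended pieces of $A$. We do not shorten the long edges between these pieces, but replace each of them with a product of two new Coxeter generators. Both operations keep $G$ algebraically closed in the ambient group, so they can be repeated. At the end $G$ is a reflection subgroup of an ordinary Coxeter group, larger than $W$.

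Several ingredients are adapted from earlier work. The shortening argument is due to Rips and Sela \cite{rs}, and to Reinfeldt and Weidmann \cite{rw} in the presence of torsion; see \cite{gh} for acylindrical actions. The use of endomorphisms which are inner on the rigid vertex groups of a JSJ decomposition goes back to Sela and to Perin \cite{perin}, and Andr\'e and Paolini \cite{ap} combined it with generation by torsion in the hyperbolic case. Section~\ref{sec_geometry} is close to the hierarchical description of Coxeter groups by Cashen, Chu and Tao \cite{cct}. We give direct proofs of the statements needed here, using the Grid Lemma of Caprace and Przytycki and ideas of Genevois \cite{genevois} and Behrstock \cite{behrstock}.

\section{Model Theoretic Preliminaries}

\begin{notation}
We fix a non-principal ultrafilter on $\omega$ and write $\st X \supseteq X$ for the ultrapower of $X$. A subset or a function is {\em internal} if it is an ultraproduct of subsets or of functions. The words finite, infinite and infinitesimal have their usual meaning for elements of $\st\mathbb{R}$. We use \L o\'s's Theorem without comment. For instance, an internal function from a non-empty internal set to $\st\mathbb{N}$ has a minimum.

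We write $\ad(g)$ for the map $x \mapsto gxg^{-1}$. Two homomorphisms $j, j' : G \to \Gamma$ {\em agree up to conjugation on $H \leq G$} if $j' = \ad(\gamma) \circ j$ on $H$, for some $\gamma \in \Gamma$. An endomorphism is {\em inner on $H$} if it agrees with the identity up to conjugation on $H$.
\end{notation}

\begin{fact}[\cite{bmr}]\label{noetherian}
Over a linear group, every system of equations in finitely many variables, with coefficients, is equivalent to a finite subsystem.
\end{fact}

A Coxeter group $V$ of finite rank is linear, and so is $\st V$. Hence a finitely generated subgroup $G$ of $\st V$ is Hopfian and, by Fact~\ref{noetherian}, its inclusion is the ultraproduct of a sequence of homomorphisms $f_n : G \to V$.

A subgroup $G \leq \Gamma$ is {\em existentially closed} if every existential sentence with parameters in $G$ which holds in $\Gamma$ holds in $G$. We will mostly use the analogous notion for equations, in the following form.

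\begin{definition}
Let $G$ be finitely generated. A homomorphism $j : G \to \Gamma$ is {\em closed} if for every finitely generated $L$ with $j(G) \leq L \leq \Gamma$ there is a homomorphism $\rho : L \to G$ with $\rho \circ j = \mathrm{id}_G$. In particular $j$ is injective. A subgroup is closed if its inclusion is.
\end{definition}

\begin{lemma}\label{start}
Let $W$ be a Coxeter group of finite rank and $G$ a finitely generated group.
\begin{enumerate}[(1)]
\item If $G$ satisfies every $\forall\exists$-sentence true in $W$, then $G$ is isomorphic to an existentially closed subgroup of $\st W$.
\item If $G$ is existentially closed in $\st W$, then $G$ is closed in $\st W$, and every maximal finite subgroup of $G$ is a maximal finite subgroup of $\st W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar{g}$ generate $G$. A universal formula $\theta(\bar{x})$ true of $\bar{g}$ is satisfiable in $W$, since $\forall \bar{x} \neg\theta(\bar{x})$ is a $\forall\exists$-sentence false in $G$. By $\aleph_1$-saturation some tuple of $\st W$ satisfies all these formulas, and this gives (1).

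In (2), let $L = \langle G, \bar{l} \rangle \leq \st W$. Each finite set of equations over $G$ satisfied by $\bar{l}$ has a solution in $G$. By Fact~\ref{noetherian} so does the set of all of them, and a solution defines $\rho$. Finally, it is an existential statement that a given finite subgroup lies in a subgroup of a given larger order.
\end{proof}

\begin{lemma}\label{transfer}
Let $j : G \to \Gamma$ be closed.
\begin{enumerate}[(1)]
\item Let $H_1, \dots, H_n \leq G$, and suppose that every endomorphism of $G$ which is inner on each $H_i$ is an automorphism. If $j' : G \to \Gamma$ agrees with $j$ up to conjugation on each $H_i$, then $j'$ is closed.
\item If $j^+ : G \to \Gamma^+$ and $\pi : \Gamma^+ \to \Gamma$ satisfy $\pi \circ j^+ = j$, then $j^+$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), enlarge the given $L \geq j'(G)$ so that it contains $j(G)$ and the $n$ conjugating elements, and take $\rho$ with $\rho \circ j = \mathrm{id}_G$. Then $\varphi = \rho \circ j'$ is inner on each $H_i$, and $\varphi^{-1} \circ \rho$ is a left inverse of $j'$. For (2), compose $\pi$ with a left inverse of $j$ defined on $\pi(L)$.
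\end{proof}

\section{Coxeter Groups}

All Coxeter systems have finite rank, and we count the infinite dihedral group as affine. A general reference is \cite{davis}. In this section $(V,R)$ is a Coxeter system.

\subsection{Parabolic Subgroups and Walls}

For $I \subseteq R$ we put $V_I = \langle I \rangle$, and we let $I^\perp$ be the set of elements of $R - I$ commuting with all of $I$. The conjugates of $V_I$ are the {\em parabolic subgroups} of rank $|I|$, and the conjugates of elements of $R$ are the {\em reflections}.

\begin{fact}\label{parabolic}
\begin{enumerate}[(1)]
\item Intersections of parabolic subgroups are parabolic, and a proper inclusion of parabolic subgroups increases the rank. So every $X \subseteq V$ lies in a smallest parabolic subgroup $\Pc(X)$. If $X$ is a finite subgroup, then $\Pc(X)$ is finite (see \cite{davis}).
\item If $J \subseteq R$ is irreducible and $V_J$ is infinite, then $V_J$ has centralizer $V_{J^\perp}$ and normalizer $V_J \times V_{J^\perp}$. It is conjugate into $V_I$ only if $J \subseteq I$ (see \cite{deo82}).
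\item A subgroup $U$ generated by finitely many reflections has a finite Coxeter generating set whose reflections are the reflections of $V$ lying in $U$ (see \cite{deo89, dyer}).
\end{enumerate}
\end{fact}

By (1), $V$ has finitely many conjugacy classes of finite subgroups, and so the finite subgroups of $V$ and of $\st V$ have bounded order.

We think of elements of $V$ as chambers, and we identify each reflection with its wall. We write $M(x,y)$ for the set of walls separating the chambers $x$ and $y$. Two walls {\em cross} if all four intersections of their half-spaces are non-empty. A {\em chain} is a sequence of walls bounding strictly nested half-spaces.

\begin{fact}[{see \cite{davis} and \cite[Section~2]{cm}}]\label{walls}
\begin{enumerate}[(1)]
\item A wall lies in $xV_Ix^{-1}$ if and only if it separates two chambers of $xV_I$. So a parabolic subgroup containing two walls of a chain contains the walls between them.
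\item The set $M(x,y)$ generates $xV_Ix^{-1}$, where $I$ is least with $x^{-1}y \in V_I$.
\item The parabolic closure of a chain of at least two walls is infinite and irreducible.
\item There is a torsion-free normal subgroup $V_0$ of finite index such that no two walls in the same $V_0$-orbit cross.
\end{enumerate}
\end{fact}

We call the finitely many $V_0$-orbits of walls {\em colours}. The walls of one colour in $M(x,y)$ form a chain.

\begin{fact}[{Grid Lemma of Caprace and Przytycki \cite[Lemma~2.8]{cm}}]\label{grid}
There is $\nu < \omega$ with the following property. For a chain $\cA$, let $\cA^\circ$ be obtained by deleting $\nu$ walls at each end. Suppose that $\cA$ and $\cB$ are chains of more than $2\nu + 1$ walls, and that every wall of $\cA$ crosses every wall of $\cB$. Then either $\Pc(\cA) = \Pc(\cB)$ is affine, or $\Pc(\cA^\circ)$ commutes with $\Pc(\cB)$.
\end{fact}

We use the same language in $\st V$. Its parabolic subgroups are the conjugates of the groups $\st V_I$, and every subset of $\st V$, internal or not, has a parabolic closure.

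\subsection{Reflections in Closed Subgroups}

\begin{fact}[{\cite[Section~2]{bdsw}, \cite[Section~2]{wy}}]\label{hurwitz}
Let $r_1, \dots, r_m$ be reflections whose product $g$ lies in a parabolic subgroup $Q$, and let $U = \langle r_1, \dots, r_m \rangle$. Then either $U \leq Q$, or $g$ is a product of $m-2$ elements, each of which is conjugate in $U$ to some $r_i$.
\end{fact}

Indeed, we may assume that $Q = V_I$. It is shown in those papers that Hurwitz moves lead either to a tuple with two equal adjacent entries, or to a tuple whose partial products increase in the Bruhat order. In the second case all the partial products lie in $V_I$.

The next lemma is our version of the argument from \cite{mps} described in the introduction.

\begin{lemma}\label{key}
Let $D \leq V$, and let $G$ be a closed subgroup of $\st D$ generated by finitely many reflections of $\st V$. Then $G \cap Q$ is generated by reflections, for every parabolic subgroup $Q$ of $\st V$.
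\end{lemma}

\begin{proof}
Write $g \in G \cap Q$ as a product $r_1 \cdots r_m$ of reflections lying in $G$, with $m$ minimal. If some $r_i$ is not in $Q$, then by Fact~\ref{hurwitz} the element $g$ is a product of $m-2$ conjugates of the $r_i$ by elements of $\st D$. As $G$ is closed, the conjugating elements can be found in $G$. This contradicts the minimality of $m$.
\end{proof}

\subsection{Stable Letters}

As in \cite{dj}, we produce elements of infinite order as products of two new generators.

\begin{definition}\label{letters}
Let $I_1, \dots, I_n \subseteq R$. Enlarge $(V,R)$ to a Coxeter system $(V^+,R^+)$ by adding, for each $i$, two generators $r_i, r'_i$ which commute with $I_i$, all other new labels being $\infty$. We call $t_i = r_ir'_i$ a {\em stable letter for $I_i$}.
\end{definition}

The group $V^+$ is the amalgam of $V$ with the groups $V_{I_i} \times \langle r_i, r'_i \rangle$ over the groups $V_{I_i}$. Hence:
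\begin{equation}\label{hnn}
\langle V, t_1, \dots, t_n \rangle \cong \langle V, t_1, \dots, t_n \mid [t_i, V_{I_i}] = 1, \ i = 1, \dots, n \rangle. \tag{$\star$}
\end{equation}

\section{The Geometry of an Irreducible Parabolic Subgroup}\label{sec_geometry}

In this section we attach a hyperbolic space to each infinite irreducible non-affine Coxeter group, and an amalgam to each infinite irreducible parabolic subgroup.

\subsection{Barriers}\label{sec_barriers}

Let $(W,S)$ be infinite and irreducible. Let $X$ be the Cayley graph of $W$ with respect to $\bigcup_{I \subsetneq S} W_I$, and let $d$ be its metric. For a set $\Omega$ of walls, let $\kappa(\Omega)$ be the least number of proper parabolic subgroups covering $\Omega$. By Fact~\ref{walls}(1) we have $\kappa(M(x,y)) \leq d(x,y)$.

\begin{definition}
A {\em barrier} is a chain $\cB$ of more than $2\nu+1$ walls such that $\Pc(\cB^\circ) = W$.
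\end{definition}

If a chain consists of $r$ consecutive barriers, then by Fact~\ref{walls}(1) a proper parabolic subgroup meets at most two of them. So the chain has $\kappa \geq r/2$.

\begin{lemma}\label{barriers}
Suppose that $W$ is not affine. For every $r$ there is $m$ such that, if $d(x,y) \geq m$, then $M(x,y)$ contains a chain of one colour consisting of $r$ consecutive barriers.
\end{lemma}

\begin{proof}
Otherwise there is an internal minimal gallery in $\st W$ whose endpoints are at infinite distance and whose walls contain no such chain. Call a subgallery {\em long} if its endpoints are at infinite distance. Since adjacent chambers are at distance one, a long gallery can be cut into any finite number of long subgalleries.

Let $M_i(\gamma)$ be the chain of walls of colour $i$ crossed by the subgallery $\gamma$. Choose a long $\gamma$ minimizing the sum of the ranks of the groups $Q_i = \Pc(M_i(\gamma))$, and discard the colours which do not occur in $\gamma$. Then $\Pc(M_i(\gamma')) = Q_i$ for every long $\gamma' \subseteq \gamma$. Cutting $\gamma'$ further, we see that $M_i(\gamma')$ is infinite and that $\Pc(M_i(\gamma')^\circ) = Q_i$. Each $Q_i$ is infinite and irreducible. Also $Q_i \neq \st W$, since otherwise cutting $\gamma$ into $r$ long pieces would give $r$ barriers.

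We claim that any two groups $Q_i, Q_j$ are nested or commute. Cut $\gamma$ into long pieces $\gamma_1, \dots, \gamma_5$. If no wall of $M_j(\gamma_3)$ crosses the first or the last wall of $M_i(\gamma)$, then all of them lie between these two walls, and $Q_j \leq Q_i$. By symmetry, we are left with the case in which some $\beta \in M_j(\gamma_3)$ crosses the first wall $\alpha$ of $M_i(\gamma)$. Then some chamber lies before $\alpha$ and beyond $\beta$. This chamber lies before all the walls of $M_i(\gamma_1)$ and beyond all the walls of $M_j(\gamma_2)$. So each of the former crosses each of the latter, the other three intersections of half-spaces being met by $\gamma$. The claim now follows from Fact~\ref{grid}.

If $Q_i$ is maximal, then by the claim all the walls of $\gamma$ lie in its normalizer. This is a proper parabolic subgroup, by Fact~\ref{parabolic}(2) and the irreducibility of $W$. By Fact~\ref{walls}(2) the endpoints of $\gamma$ are at distance at most one, a contradiction.
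\end{proof}

\begin{corollary}\label{covering}
Whether or not $W$ is affine, $d(x,y)$ is bounded in terms of $\kappa(M(x,y))$.
\end{corollary}

\begin{proof}
If $W$ is affine, then its proper parabolic subgroups are finite. Otherwise use Lemma~\ref{barriers} and the inequality preceding it.
\end{proof}

Recall that an action is {\em acylindrical} if for every $\varepsilon$ there are $m$ and $n$ such that, whenever $d(x,y) \geq m$, at most $n$ elements move both $x$ and $y$ by at most $\varepsilon$.

\begin{proposition}\label{acylindrical}
If $W$ is not affine, then $X$ is hyperbolic and the action of $W$ on $X$ is acylindrical.
\end{proposition}

\begin{proof}
By Fact~\ref{grid}, the walls crossing every wall of a given barrier contain no chain of more than $2\nu+1$ walls. So there is a constant $\eta$ such that each set $M(x,y)$ contains at most $\eta$ of them.

\smallskip
\noindent \underline{\em Hyperbolicity}. Let $[x,y]$ be the union of the minimal galleries from $x$ to $y$. It is connected in $X$, and has diameter at most one if $d(x,y) \leq 1$. By \cite[Proposition~3.1]{bow14} it suffices to show that each $u \in [x,y]$ is uniformly close to $[x,z] \cup [z,y]$, for all $z$.

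Let $m$ be given by Lemma~\ref{barriers} for $r = 4$. If $d(u,y) < m$ we are done. Otherwise choose $v \in [u,y]$ with $d(u,v) = m$, and consecutive barriers $\cB_1, \dots, \cB_4$ in $M(u,v)$. Either $z$ lies beyond $\cB_2$, or it lies before $\cB_3$. The two cases are symmetric, so assume the first. Choose $w \in [x,z]$ beyond $\cB_1$ and before $\cB_2$. A wall $\beta \in M(u,w) - M(u,v)$ separates $w$ from both $u$ and $v$, and one of $x, z$ is on the same side of $\beta$ as $w$. If it is $x$, then $\beta$ crosses all of $\cB_1$. If it is $z$, then $\beta$ crosses all of $\cB_2$. Thus $\kappa(M(u,w)) \leq m + 2\eta$, and Corollary~\ref{covering} bounds $d(u,w)$.

\smallskip
\noindent \underline{\em Acylindricity}. Let $W_0$ be as in Fact~\ref{walls}(4). We first note that an element $h \in W_0$ preserving all the half-spaces of a barrier is trivial. Take $u$ before the barrier and $v$ beyond it. Every wall of $M(u,h^nu)$ outside $M(u,v) \cup M(h^nu,h^nv)$ crosses the whole barrier. So $|M(u,h^nu)|$ is bounded, $h$ has finite order, and $h = 1$.

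Fix $\varepsilon < \omega$. As $W_0$ has finite index, it suffices to bound the set $\Theta$ of those $g \in W_0$ which move $x$ and $y$ by at most $\varepsilon$. The walls of one colour are the edges of a tree on which $W_0$ acts, and each chamber $x$ determines a vertex $\bar{x}$. For vertices $p, p'$, let $b(p,p')$ be the largest number of edge-disjoint subsegments of $[p,p']$ which are barriers. Then $b(p,p'') \leq b(p,p') + b(p',p'') + 1$. For $g \in \Theta$, both $b(\bar{x},g\bar{x})$ and $b(\bar{y},g\bar{y})$ are at most $2\varepsilon$.

If $d(x,y)$ is large enough, we can choose the colour so that $b(\bar{x},\bar{y}) \geq 4\varepsilon + 3$. Choose a subsegment $\cB$ of $[\bar{x},\bar{y}]$ which is a barrier, is minimal as such, and has $2\varepsilon+1$ disjoint barriers on each side. Let $\ell$ be its length and $p$ its initial vertex. For $g \in \Theta$, no edge of $g\cB$ lies in $[\bar{x},g\bar{x}]$ or in $[\bar{y},g\bar{y}]$. So $g$ shifts $\cB$ along $[\bar{x},\bar{y}]$ by some integer $k(g)$. By the first paragraph, $g \mapsto k(g)$ is injective.

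Let $q = 2\nu + |S| + 2$, and suppose that $0 < k = k(g') - k(g) \leq \ell/q$. Then $h = g^{-1}g'$ shifts $\cB$ along itself by $k$. Let $Q_t$ be the parabolic closure of the first $tk$ walls of $\cB^\circ$. For some $t \leq |S|$ we have $Q_t = Q_{t+1} \geq hQ_th^{-1}$. Then $Q_t$ contains $\cB^\circ$, and so $Q_t = W$. Thus the first $(|S|+1)k + 2\nu < \ell$ walls of $\cB$ form a barrier, contradicting minimality.

So distinct values of $k(g)$ differ by more than $\ell/q$. If we order $\Theta$ by $k(g)$ and keep every $q$-th element, then the segments $g\cB$ are edge-disjoint, and so the numbers $b(\bar{x},gp)$ are distinct. But they all differ from $b(g\bar{x},gp) = b(\bar{x},p)$ by at most $2\varepsilon+1$. Hence $|\Theta| \leq q(4\varepsilon+3)$.
\end{proof}

\subsection{An Amalgam in the Ultrapower}

\begin{notation}\label{PB}
Let $(V,R)$ be a Coxeter system, and let $J \subseteq R$ be irreducible with $V_J$ infinite. Let $X$ and $d$ be as in Section~\ref{sec_barriers} for $(V_J,J)$. We put:
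$$P = \st V_J, \qquad P^\perp = \st V_{J^\perp}, \qquad B = \langle \st V_I : I \subsetneq J \rangle = \{ p \in P : d(1,p) \text{ is finite} \}.$$
For a conjugate $Q$ of $P$ and chambers $x, y \in \st V$, write $x \sim_Q y$ if $M(x,y) \cap Q$ is covered by finitely many proper parabolic subgroups of $Q$. This is an equivalence relation. Let $\Delta$ be the set of $g \in \st V$ such that $1 \sim_Q g$ for every conjugate $Q$ of $P$.
\end{notation}

We have $x \sim_Q xg$ for all $x$, all $Q$ and all $g \in \Delta$, so $\Delta$ is a subgroup. It contains $V$ and, by Fact~\ref{parabolic}(2), every $\st V_I$ with $J \not\subseteq I$. In particular it contains $B$ and $P^\perp$. By Corollary~\ref{covering}, an element $p \in P$ satisfies $1 \sim_P p$ only if $p \in B$. Thus $\Delta \cap (P \times P^\perp) = B \times P^\perp$.

\begin{proposition}\label{amalgam}
Let $B \leq \Gamma' \leq \Delta$ and $N = \Gamma' \cap P^\perp$. Then:
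$$\langle \Gamma', P \rangle = \Gamma' *_{B \times N} (P \times N),$$
and this group meets $P \times P^\perp$ in $P \times N$.
\end{proposition}

\begin{proof}
Both $\Gamma'$ and $P \times N$ meet $B \times P^\perp$ in $B \times N$. So, by normal forms, it suffices to treat $\Gamma' = \Delta$. Let $g = a_0p_1a_1 \cdots p_na_n$, where $n \geq 1$, $p_i \in P - B$, $a_i \in \Delta$, and $a_i \notin B \times P^\perp$ for $0 < i < n$. We must show that $g \neq 1$.

Put $x_i = a_0p_1 \cdots a_{i-1}$, $y_i = x_ip_i$ and $Q_i = x_iPx_i^{-1}$. Then $x_i \not\sim_{Q_i} y_i$. Also $Q_i \neq Q_{i+1}$, because $a_i$ does not normalize $P$. We prove by induction that $1 \sim_{Q_i} x_i$. For $i = n$ this gives $1 \not\sim_{Q_n} g$, as wanted.

The case $i = 1$ is clear. Suppose that the statement holds for $i$ and fails for $i+1$. Then $1 \not\sim_{Q_i} x_{i+1}$ and $1 \not\sim_{Q_{i+1}} y_i$. Consider the sets:
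$$\Omega = M(1,x_{i+1}) \cap (Q_i - Q_{i+1}), \qquad \Omega' = M(1,y_i) \cap (Q_{i+1} - Q_i).$$
By Fact~\ref{walls}(1), a wall of $\Omega$ cuts $y_iP$ and separates $1$ from all of $x_{i+1}P$. Likewise, a wall of $\Omega'$ cuts $x_{i+1}P$ and separates $1$ from all of $y_iP$. So every wall of $\Omega$ crosses every wall of $\Omega'$.

The set $\Omega$ is not covered by finitely many proper parabolic subgroups of $Q_i$. So for some colour, the walls of that colour in $\Omega$ form an infinite internal chain $\cA$ with $\Pc(\cA^\circ) = Q_i$. The same holds for $\Omega'$ and $Q_{i+1}$. By Fact~\ref{grid}, $Q_i$ commutes with $Q_{i+1}$. Then $P$ is conjugate into $P^\perp$, contradicting Fact~\ref{parabolic}(2).
\end{proof}

\begin{lemma}\label{finite_in_B}
Let $F \leq B$ be finite and let $p \in P$ satisfy $pFp^{-1} \leq B$. Then $p = bzb'$, where $b, b' \in B$, and $z \in P$ centralizes a finite group $V_I$ with $I \subseteq J$ and $b'Fb'^{-1} \leq V_I$.
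\end{lemma}

\begin{proof}
We first show that $\Pc(F)$ is conjugate in $B$ to a finite $V_I$. In the ultrapower of the Tits cone of $V_J$, take $\xi$ in the open fundamental chamber and put $\xi' = \sum_{f \in F} f\xi$. This point is in the interior of the cone. Let $b \in P$ be shortest such that $\xi'$ lies in the closure of the chamber $b$. The stabilizer of $\xi'$ is a finite group $bV_{I'}b^{-1}$ containing $F$. A wall of $M(1,b)$ strictly separates $\xi$ from $\xi'$, and so lies in some $M(1,f)$. Hence $1 \sim_P b$ and $b \in B$. As $b^{-1}\Pc(F)b$ is a parabolic subgroup of $V_{I'}$, our assertion follows.

So there are $b', b_1 \in B$ with $b'\Pc(F)b'^{-1} = V_I$ and $b_1^{-1}\Pc(pFp^{-1})b_1 \leq V_J$. The element $y = b_1^{-1}pb'^{-1}$ conjugates the finite group $V_I$ into $V_J$, and some $w \in V_J$ induces the same map on $V_I$. Take $z = w^{-1}y$ and $b = b_1w$.
\end{proof}

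\section{Realizations and Placements}\label{sec_placements}

In this section we set up the induction which proves Theorem~\ref{criterion}, and we carry out its step for affine parabolic subgroups. Fix $(W,S)$ and $G$ as in that theorem, and let $\iota : G \to \st W$ be the inclusion.

\subsection{Preparatory Work}

List the irreducible subsets of $S$ generating infinite groups as $J_1, \dots, J_s$, in order of non-decreasing size.

\begin{definition}
A {\em realization of level $k$} is a triple $(V,D,j)$ such that:
\begin{enumerate}[(1)]
\item $(V,R)$ is a Coxeter system with $S \subseteq R$ and $W = V_S \leq D \leq V$;
\item $j : G \to \st D$ is closed;
\item $j$ agrees with $\iota$, up to conjugation in $\st V$, on each finite subgroup of $G$;
\item $j(G)$ lies in the group $\Gamma_k(D) = \langle D, \st W_{J_1}, \dots, \st W_{J_k} \rangle$.
\end{enumerate}
\end{definition}

By Lemma~\ref{start}, $(W,W,\iota)$ is a realization of level $s$. By the same lemma and Fact~\ref{parabolic}(1), in every realization $j$ maps the maximal finite subgroups of $G$ onto parabolic subgroups. So $j(G)$ is generated by finitely many reflections. Our aim is to reach level $0$.

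\begin{notation}\label{setup}
Until the end of Section~\ref{sec_nonaffine} we fix a realization $(V,D,j)$ of level $k \geq 1$, and we identify $G$ with $j(G)$. We put $J = J_k$ and use Notation~\ref{PB}. We have $B \leq \Gamma_{k-1}(D) \leq \Delta$, so Proposition~\ref{amalgam} gives:
$$\Gamma_k(D) = \Gamma_{k-1}(D) *_{B \times N} (P \times N).$$
Let $\cT$ be the Bass--Serre tree, and let $v_0$ and $v$ be the adjacent vertices given by the two factors, in this order. We call the translates of $v$ the {\em $P$-vertices}. The {\em complexity} of the realization is the least number of $G$-orbits of $P$-vertices in a $G$-invariant subtree with finite quotient.

We assume that the complexity is positive, and we fix a subtree $\cT_0$ attaining it. After conjugating $j$, we may suppose that $v \in \cT_0$. As $G$ is generated by elliptic elements, $\cT_0/G$ is a tree. Choose $p_1, \dots, p_m \in P$ such that the edges $[v,p_iv_0]$ represent the $G_v$-orbits of edges of $\cT_0$ at $v$. Delete from $\cT_0$ the edges incident to $Gv$. Let $\cT_i$ be the component containing $p_iv_0$, and let $G_i$ be its stabilizer. Then $G$ is the fundamental group of a star of groups with centre $G_v$ and leaves $G_1, \dots, G_m$. Finally, put:
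$$A = G \cap P, \qquad K = G \cap P^\perp \leq N, \qquad E_i = A \cap p_iBp_i^{-1}.$$
\end{notation}

\begin{lemma}\label{product}
\begin{enumerate}[(1)]
\item We have $G_v = A \times K$, and the edge groups of the star are the groups $E_i \times K$. The group $A$ is generated by reflections, and it is finitely generated relative to $E_1, \dots, E_m$.
\item If $x \in A$, $\Pc(x) = P$, $g \in G$ and $gxg^{-1} \in A \times K$, then $g \in A \times K$.
\item If $x \in A$, $\Pc(x) = P$ and $x$ is an $\ell$-th power in $P$, then $x$ is an $\ell$-th power in $A$.
\item If $x \in A$, $y \in K$ and $xy$ is conjugate to an element of $A$, then $y$ has finite order.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{amalgam}, $G_v = G \cap (P \times P^\perp)$. Every reflection of $P \times P^\perp$ lies in one of the factors. So Lemma~\ref{key} gives (1), since vertex groups of a finitely generated group are finitely generated relative to the incident edge groups \cite[Section~1.3]{gui}.

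A parabolic subgroup of $P \times P^\perp$ is the product of its intersections with the factors. In (2), the irreducible group $gPg^{-1}$ therefore lies in a factor. By Fact~\ref{parabolic}(2) it equals $P$, and $g \in P \times P^\perp$. In (3), $x$ has an $\ell$-th root in $G$, because $G$ is closed. This root lies in $A \times K$ by (2), and we take its component in $A$. In (4), $\Pc(y) \leq P^\perp$ is conjugate into $P$, so it has no infinite component, by Fact~\ref{parabolic}(2).
\end{proof}

\begin{definition}
Let $V^+$ be obtained from $V$ by adding stable letters (possibly none), and let $D \leq D^+ \leq V^+$. A {\em placement} $(\alpha,\bar{q})$ consists of a homomorphism $\alpha : A \to \st D^+$ and elements $q_1, \dots, q_m \in \st D^+$ such that $\alpha(A)$ and the $q_i$ commute with $K$, and $\alpha = \ad(q_ip_i^{-1})$ on $E_i$. It defines a homomorphism $j_{\alpha,\bar{q}} : G \to \st D^+$, which is $\alpha$ on $A$, the identity on $K$, and $\ad(q_ip_i^{-1})$ on $G_i$.

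The placement is {\em admissible} if $j_{\alpha,\bar{q}}$ is closed and agrees with the inclusion, up to conjugation in $\st V^+$, on each finite subgroup of $G$. It is a placement {\em in} a subgroup if that subgroup contains $\alpha(A)$ and the $q_i$. For placements in $P$ we always take $V^+ = V$ and $D^+ = D$.
\end{definition}

For example, the inclusion of $A$ and the tuple $\bar{p}$ form an admissible placement in $P$.

\begin{lemma}\label{twist}
Let $(\alpha,\bar{q})$ be an admissible placement in $P$. Suppose that $E_i$ contains an element with parabolic closure $P$, and that $z \in P$ centralizes $\alpha(E_i)$. Then the placement obtained by replacing $q_i$ with $zq_i$ is admissible.
\end{lemma}

\begin{proof}
Write $G = G' *_{E_i \times K} G_i$, with $A \times K \leq G'$. By Lemma~\ref{transfer}(1), it suffices to consider an endomorphism which is the identity on $G'$ and $\ad(g)$ on $G_i$. Then $g$ centralizes $E_i \times K$, and $g \in G'$ by Lemma~\ref{product}(2). So the endomorphism is onto, and hence an automorphism.
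\end{proof}

The main work is the following statement.

\begin{proposition}\label{step}
For suitable $V^+$ and $D^+$ there is an admissible placement in $\Gamma_{k-1}(D^+)$.
\end{proposition}

\subsection{The Affine Case}

\begin{proof}[Proof of Proposition~\ref{step} when $W_J$ is affine]
Here $B = W_J = \Lambda_0 \rtimes \overline{W}$, with $\Lambda_0$ the lattice of translations and $\overline{W}$ finite. Every element of infinite order of $P = \st\Lambda_0 \rtimes \overline{W}$ has parabolic closure $P$. The groups $E_i$ are finitely generated, and hence so are $A$ and $\Lambda = A \cap \st\Lambda_0$. Let $\ell$ be a prime not dividing $|\overline{W}|$. An $\ell$-th root of a translation is a translation, so by Lemma~\ref{product}(3):
\begin{equation}\label{pure}
\Lambda/\ell\Lambda \to \st\Lambda_0/\ell\,\st\Lambda_0 \ \text{ is injective.} \tag{$\dagger$}
\end{equation}

\smallskip
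\noindent \underline{\em Case 1}. Some $E_i$ is infinite.

Since $\Lambda_0$ is normal in $P$, there is a non-trivial $\tau \in \Lambda \cap \Lambda_0$. Let $\rho : \langle G, W_J \rangle \to G$ be a retraction. For $w \in W_J$, the element $\rho(w)\tau\rho(w)^{-1}$ commutes with $\tau$. Two applications of Lemma~\ref{product}(2) give $\rho(w) \in A \times K$, and so $\rho(w\tau w^{-1}) \in \Lambda \cap \Lambda_0$. As $\overline{W}$ acts irreducibly, the conjugates of $\tau$ generate a subgroup of finite index in $\Lambda_0$, and $\rho$ is injective on it. So $\Lambda \cap \Lambda_0$ has the rank of $\Lambda_0$. By (\ref{pure}) it has finite index in $\Lambda$. As $\st\Lambda_0/\Lambda_0$ is torsion-free, we get $\Lambda \leq \Lambda_0$.

Thus $A$ has finite image in $P/\Lambda_0 = (\st\Lambda_0/\Lambda_0) \rtimes \overline{W}$. The group $\st\Lambda_0/\Lambda_0$ is a $\mathbb{Q}$-vector space, so this image is conjugate into $\overline{W}$. That is, $p^{-1}Ap \leq W_J$ for some $p \in P$. Now $p^{-1}p_i$ conjugates the finitely generated subgroup $p_i^{-1}E_ip_i$ of $W_J$ into $W_J$, and some $b_i \in W_J$ induces the same map. Then $(\ad(p^{-1}),\bar{b})$ is a placement in $W_J$. It is admissible by Lemma~\ref{twist}, because every $E_i$ contains $\tau$.

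\smallskip
\noindent \underline{\em Case 2}. Every $E_i$ is finite.

As $A$ is finitely presented, its inclusion is the ultraproduct of homomorphisms $f_n : A \to W_J$. For a reflection $r \in A$, the group $\Lambda_r = \{ x \in \Lambda : rxr = x^{-1} \}$ is a direct summand of $\Lambda$ contained in a copy of $\st\mathbb{Z}$. So it is cyclic, by (\ref{pure}). There are finitely many such groups, and $A$ has finitely many conjugacy classes of finite subgroups. We can therefore choose $f = f_n$ which is injective on each $\Lambda_r$, which induces the given map $A \to \overline{W}$, and which agrees with the inclusion up to conjugation in $P$ on each finite subgroup.

If $x \in \ker f$, then $x \in \Lambda$, and $[x,r] \in \Lambda_r \cap \ker f$ is trivial for every reflection $r \in A$. So $x$ is central in $A$. But $A$ is virtually abelian with finite abelianization, so its centre is finite. Thus $f$ is injective.

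The group $\Pc(E_i)$ lies in $G$, since the maximal finite subgroups of $G$ are parabolic. It also lies in $p_iW_Jp_i^{-1}$, and so it equals $E_i$. Multiplying $p_i$ on the right by an element of $W_J$, we may assume that $p_i^{-1}E_ip_i = W_{I_i}$ with $I_i \subseteq J$. Choose $b_i \in W_J$ with $f = \ad(b_ip_i^{-1})$ on $E_i$. Add a stable letter $t_0$ for $J^\perp$, and a stable letter $t_i$ for each $I_i \cup J^\perp$. Put:
$$\alpha = \ad(t_0) \circ f, \qquad q_i = t_0b_it_i, \qquad D^+ = \langle D, \alpha(A), q_1, \dots, q_m \rangle.$$
This is a placement in $D^+$, and it behaves as required on finite subgroups. It remains to see that $j_{\alpha,\bar{q}}$ is closed.

Let $U$ be the multiple HNN extension of $V *_{V_{J^\perp}} (A \times V_{J^\perp})$ with letters $y_1, \dots, y_m$, where $y_i$ centralizes $V_{J^\perp}$ and conjugates each $x \in W_{I_i}$ to the element $p_ixp_i^{-1}$ of $A$. Form a further HNN extension, with a letter $t_0$ which centralizes $V_{J^\perp}$ and conjugates $f(a)$ to $a$ for all $a \in A$. Eliminating $A$ and putting $t_i = b_i^{-1}t_0^{-1}y_i$, we obtain the presentation (\ref{hnn}). Hence $U \cong \langle V, \alpha(A), q_1, \dots, q_m \rangle$, with $y_i$ corresponding to $q_i$.

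So for almost all $n$ there is a homomorphism $D^+ \to D$ which fixes $D$, sends $\alpha(a)$ to $f_n(a)$, and sends $q_i$ to the $n$-th coordinate of $p_i$. Their ultraproduct $\pi$ satisfies $\pi \circ j_{\alpha,\bar{q}} = j$, and Lemma~\ref{transfer}(2) applies.
\end{proof}

\section{The Non-Affine Case}\label{sec_nonaffine}

In this section we prove Proposition~\ref{step} when $W_J$ is not affine. We keep Notation~\ref{setup}.

\subsection{Loxodromic Elements}

By Proposition~\ref{acylindrical}, $W_J$ acts acylindrically on the hyperbolic graph $X$. We use the following standard consequences (see \cite{bow08, dgo}). Every element is elliptic or loxodromic. The commensurator $\El(c)$ of a loxodromic cyclic group $\langle c \rangle$ is virtually cyclic. The element $c$ translates along an axis, which is a uniform quasi-geodesic depending only on $\El(c)$. The distance from a point $x$ to this axis is bounded by a uniform linear function of $d(x,cx)$.

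We call $c \in P$ {\em loxodromic} if almost all its coordinates are, and we write $\El(c)$ for the corresponding internal subgroup. Note that in this case $\Pc(c) = P$.

\begin{lemma}\label{cyclic}
If $c \in A$ is loxodromic, then $A \cap \El(c)$ is virtually cyclic. If $c \in A$ has infinite order and is not loxodromic, then no loxodromic element commensurates $\langle c \rangle$.
\end{lemma}

\begin{proof}
Let $W_0$ be a torsion-free normal subgroup of $W_J$, of finite index $e$. Put $Z = \El(c) \cap \st W_0 \cong \st\mathbb{Z}$ and $\Lambda = A \cap Z$. For a prime $\ell$ not dividing $e$, an $\ell$-th root of a non-trivial element of $Z$ lies in $Z$. So $|\Lambda/\ell\Lambda| \leq \ell$, by Lemma~\ref{product}(3), and $\Lambda$ does not map onto $\mathbb{Z}^2$.

Let the homomorphisms $f_n : G \to V$ represent the inclusion. For almost all $n$, the element $c_n = f_n(c^e)$ is a loxodromic element of $W_J$. The group $f_n(\Lambda)$ centralizes it, and so lies in $\El(c_n) \times V_{J^\perp}$. Projecting to $\El(c_n)$ and taking $e$-th powers gives a homomorphism $\Lambda \to \mathbb{Z}$. Each non-trivial element of $\Lambda$ survives for almost all $n$. Hence $\Lambda \cong \mathbb{Z}$, which proves the first statement.

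For the second, let $gc^ag^{-1} = c^b$ with $g$ loxodromic and $a, b \neq 0$. Translation lengths in the Davis complex give $a = \pm b$. So $c^a$ commutes with $g^2$. It is then an element of infinite order of $\El(g)$, and so it is loxodromic, a contradiction.
\end{proof}

The next lemma is standard (cf.\ \cite[Section~4]{gh}).

\begin{lemma}\label{arc}
Let $x, y \in \st X$ be at infinite distance. Let $C \leq P$ be such that $d(x,gx)/d(x,y)$ and $d(y,gy)/d(x,y)$ are infinitesimal for all $g \in C$. Then either $C$ is finite, or it contains a loxodromic element $c$, and each element of $C$ commutes with a positive power of $c$.
\end{lemma}

\begin{proof}
Each $g \in C$ shifts the middle third of a geodesic from $x$ to $y$ along that geodesic by some amount $\tau(g)$. This holds, and $\tau$ is additive, up to an error depending only on the hyperbolicity constant. If $|\tau(g)|$ exceeds a fixed constant, then $g$ is loxodromic. So by acylindricity $C$ has only finitely many non-loxodromic elements. If $c \in C$ is loxodromic and $g \in C$, then $\tau$ is uniformly bounded on the commutators $[g,c^n]$, and so two of them coincide.
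\end{proof}

\subsection{Two Decompositions}

The group $A$ is finitely generated relative to the $E_i$, and its finite subgroups have bounded order. So it has a Stallings decomposition relative to the $E_i$ (see \cite[Section~3.3]{gl}; Linnell's bound \cite{linnell} applies after amalgamating each $E_i$ with a finitely generated group containing it). The underlying graph is a tree, since $A$ is generated by torsion.

\begin{notation}\label{stallings}
Changing the representatives $p_i$ and adding leaves if needed, we write $A$ as a finite tree of groups, with vertex groups $A_u$ and finite edge groups, such that:
\begin{enumerate}[(1)]
\item each $E_i$ lies in a chosen vertex group $A_{u(i)}$;
\item if $E_i$ is finite, then $A_{u(i)} = E_i$, and $u(i') \neq u(i)$ for $i' \neq i$;
\item no $A_u$ splits over a finite group relative to the $E_i$ with $u(i) = u$.
\end{enumerate}
Until the end of Section~\ref{sec_shortening} we fix a vertex $u$ such that $H = A_u$ is infinite, and ``the $E_i$'' means those with $u(i) = u$. They are infinite. We let $\cH$ consist of the $E_i$ and of all the subgroups of $H$ without loxodromic elements.
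\end{notation}

The group $H$ is finitely generated relative to the $E_i$ \cite[Section~1.3]{gui}. It is generated by torsion, since its quotient by the subgroup generated by torsion is also a quotient of $A$ in which all torsion of $A$ dies.

\begin{definition}
A {\em cyclic splitting} is an action of $H$ on a simplicial tree in which the members of $\cH$ are elliptic, and each edge stabilizer is virtually cyclic, has infinite centre and contains a loxodromic element. A subgroup of $H$ is {\em rigid} if it is elliptic in every cyclic splitting.
\end{definition}

\begin{definition}
A {\em planar group} with $n$ marked points is a lattice in $\mathrm{PSL}_2(\mathbb{R})$ with standard presentation:
$$\Pi = \langle c_1, \dots, c_n \mid c_1^{m_1}, \dots, c_n^{m_n}, \ c_1 \cdots c_n \rangle, \qquad 2 \leq m_i \leq \infty,$$
where $c_i$ is parabolic if $m_i = \infty$. An element is {\em peripheral} if it is non-trivial and conjugate into some $\langle c_i \rangle$.
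\end{definition}

We use the terminology of \cite{gl}. In particular, a QH vertex group with finite fibre is an extension of the fundamental group of a compact hyperbolic $2$-orbifold by a finite normal subgroup. The incident edge groups, and the intersections with conjugates of members of the relative family, have images which are finite or contained in boundary subgroups.

\begin{fact}[{\cite[Theorem~8.7 and Section~5.1]{gl}}]\label{jsj_fact}
Let $\hat{H}$ be a finitely generated group whose finite subgroups have bounded order. Let $\hat{\cH}$ be a family of subgroups relative to which $\hat{H}$ does not split over a finite group. Suppose that the commensurator of each infinite cyclic subgroup is virtually cyclic or conjugate into a member of $\hat{\cH}$. Then $\hat{H}$ has a JSJ tree over virtually cyclic subgroups relative to $\hat{\cH}$. Each vertex group of such a tree is universally elliptic or QH with finite fibre. In the second case, any non-trivial splitting induced on it by a tree in the class is dual to a family of geodesics of the orbifold.
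\end{fact}

The hypothesis of \cite[Theorem~8.7]{gl} is that every tree smally dominates an acylindrical one. It holds here because the collapsed tree of cylinders for commensurability has the same elliptic subgroups as the given tree, and its paths of length three have finite stabilizers. For the same reason there are no small flexible vertex groups.

\begin{proposition}\label{jsj}
The group $H$ acts on a tree $T$ such that $T/H$ is a finite tree, with vertices of two kinds, called rigid vertices and surface vertices, such that:
\begin{enumerate}[(1)]
\item The stabilizer of a rigid vertex is rigid, and every member of $\cH$ fixes a rigid vertex.
\item The stabilizer $\Sigma$ of a surface vertex has a finite normal subgroup $F$ with $\Sigma/F$ planar. The edges at this vertex form the $\Sigma$-set $\bigsqcup_i \Sigma/C_i$, where $C_i$ is the preimage of $\langle c_i \rangle$. They lead to rigid vertices, which project to leaves of $T/H$ when $C_i$ is finite.
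\item An edge fixed by no loxodromic element is incident to a surface vertex. If a loxodromic element fixes an edge, then all the edges it fixes have a common rigid endpoint.
\end{enumerate}
\end{proposition}

\begin{proof}
Embed each $E_i$ as a malnormal subgroup in a finitely generated group $\hat{E}_i$, not virtually cyclic, whose finite subgroups are conjugate into $E_i$. The classical embedding of Higman, Neumann and Neumann has these properties. Let $\hat{H}$ be the amalgam of $H$ with the $\hat{E}_i$ over the $E_i$, and let $\hat{\cH}$ be $\cH$ together with the $\hat{E}_i$. By malnormality, the commensurator of an infinite cyclic subgroup of $\hat{H}$ is virtually cyclic, or conjugate into some $\hat{E}_i$, or conjugate into $H$. So Fact~\ref{jsj_fact} applies, by Lemma~\ref{cyclic}.

Take a JSJ tree of $\hat{H}$, and an $H$-invariant subtree with finite quotient which contains a vertex fixed by each $\hat{E}_i$. Amalgamating the $\hat{E}_i$ at these vertices gives an $\hat{H}$-tree. It dominates the JSJ tree and has universally elliptic edge groups, so its minimal subtree is again a JSJ tree. The vertices fixed by the $\hat{E}_i$ are not QH. Also, every cyclic splitting of $H$ extends to $\hat{H}$ in the same way. We thus have a splitting of $H$ relative to $\cH$, over infinite virtually cyclic rigid groups, in which each non-rigid vertex group is QH.

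Refine each non-rigid vertex by cutting its orbifold along the curves which bound a collar of the topological boundary, mirrors included, and attach the old edges to the collars. The groups of the collars are rigid. Indeed, a geodesic with endpoints on mirrors has a group with finite centre, so it cannot occur in a cyclic splitting, and the other geodesics can be pushed off the collars. The remaining piece has no mirrors. If its group is not rigid, then the piece is hyperbolic. In that case call it a surface vertex, and attach a leaf for each cone point, carrying the finite group of that point. Call all other vertices rigid.

The group $H$ maps onto the fundamental group of the quotient graph. It also maps onto the fundamental group of the closed surface obtained from a surface vertex by capping the boundary and forgetting the cone points. These maps kill all torsion. So the graph is a tree and the surfaces are spheres. This gives (1) and (2).

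For a loxodromic $c$, the edges with stabilizer commensurable with $\langle c \rangle$ form a subtree. If it is non-empty, replace it with the cone over its vertex set. The apex has stabilizer $H \cap \El(c)$, which is rigid by Lemma~\ref{cyclic}, and the edge groups at surface vertices do not change. Finally, collapse every edge between two rigid vertices which is fixed by no loxodromic element. The stabilizer of such an edge is infinite, so it fixes a unique vertex in each cyclic splitting. Hence the new vertex groups are still rigid, and (3) holds.
\end{proof}

\begin{notation}\label{Stree}
The group $G$ is a tree of groups with vertex groups $A_{u'} \times K$ and $G_1, \dots, G_m$. The edge groups at $u$ have the form $E \times K$ with $E \in \cH$. Blow up the vertex $u$ using $T$, with $K$ acting trivially. Attach the old edges at rigid vertices, and then collapse all the old edges. We obtain a $G$-tree $\cS \supseteq T$ with $\cS/G = T/H$. An edge $e$ of $T$ has stabilizer $H_e \times K$ in $G$, and a surface vertex has stabilizer $\Sigma \times K$. The other vertices of $\cS$ are again called rigid.
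\end{notation}

\subsection{Endomorphisms which are Inner on Rigid Vertices}

\begin{lemma}\label{dimension}
Let $\Pi$ be planar with $n$ marked points. If a subgroup of finite index in $\Pi$ is generated by $b$ peripheral elements with product $1$, then $b \geq n$.
\end{lemma}

\begin{proof}
Given $b$ non-trivial conjugacy classes of $\mathrm{PSL}_2(\mathbb{R})$, the tuples from these classes which have product $1$ and generate a non-elementary group form a manifold of dimension $2b-3$. A non-elementary representation of $\Pi$ is determined by its restriction to a subgroup of finite index. So restriction is a continuous injection of a non-empty manifold of dimension $2n-3$ into one of dimension $2b-3$.
\end{proof}

\begin{lemma}\label{planar}
Let a group act on a tree, and let $x$ be a vertex such that each edge has exactly one endpoint in the orbit of $x$. Suppose that the stabilizer of $x$ is a planar group $\Pi$, that the edges at $x$ form the $\Pi$-set $\bigsqcup_{i \leq n} \Pi/\langle c_i \rangle$, and that these $n$ orbits of edges lead to $n$ distinct orbits of vertices. If $x_i$ is conjugate to $c_i$ and $x_1 \cdots x_n = 1$, then $\langle x_1, \dots, x_n \rangle$ is conjugate to $\Pi$.
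\end{lemma}

\begin{proof}
Call the translates of $x$ central. A non-trivial element fixes at most one edge at each central vertex, and so it fixes at most one non-central vertex.

Let $l \leq n$ be the least positive length of a relation whose terms are conjugates of generators $c_i$ with distinct indices. Clearly $l \geq 2$. It suffices to show that $l = n$, and that the terms of any such relation of length $l$ generate a conjugate of $\Pi$. The relation defines a homomorphism $\theta$ on $\pi_1(O)$, where $O$ is a sphere with $l$ holes. By the minimality of $l$, no homotopically non-trivial simple closed curve lies in $\ker\theta$.

Choose a $\theta$-equivariant map from the universal cover of $O$ to the tree, sending each boundary line to the non-central vertex fixed by its stabilizer. Make it transverse to the midpoints of the edges, with as few preimage curves in $O$ as possible. None of these curves is null-homotopic. Different holes go to different orbits of vertices, so some complementary region $O'$ goes to a central vertex. After conjugation, $\Pi' = \theta(\pi_1(O'))$ lies in $\Pi$. The region $O'$ contains no hole. Each of its $b$ boundary curves encloses a hole, so $b \leq l$. These curves map to peripheral elements.

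The group $\Pi'$ fixes no edge at $x$. Otherwise all the boundary lines of a lift of $O'$ would map to that edge, and we could remove these curves. Suppose that $\Pi'$ has infinite index. Then it is a Fuchsian group of infinite covolume, and it is not cyclic. So it has a non-trivial free splitting in which all its peripheral elements are elliptic. Pulling this splitting back to $O'$ gives an essential simple closed curve in $\ker\theta$, a contradiction.

Thus $\Pi'$ has finite index, and $b = l = n$ by Lemma~\ref{dimension}. Each boundary curve of $O'$ is then parallel to a hole, so $\Pi' = \theta(\pi_1(O))$. The hole with index $i$ gives an element of order $m_i$ in a $\Pi$-conjugate of $\langle c_i \rangle$. Being generated by peripheral elements, $\Pi'$ is planar. It has at most $n$ marked points by Lemma~\ref{dimension}, and we have found $n$ of them, of orders $m_1, \dots, m_n$. So $\Pi'$ has the same covolume as $\Pi$, and $\Pi' = \Pi$.
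\end{proof}

\begin{lemma}\label{hub}
\begin{enumerate}[(1)]
\item If $F \leq A$ is finite, then no $G$-conjugate of $F \times K$ is properly contained in $F \times K$.
\item Every edge $e$ of $\cS$ has a rigid endpoint which is incident to all the edges fixed by $G_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $Q = \Pc(F \times K) \leq \Pc(F) \times P^\perp$. By Lemma~\ref{product}(1), $F \times K$ has finite index in $G \cap Q$. An element of $G$ conjugating $F \times K$ into itself normalizes $Q$, by Fact~\ref{parabolic}(1). So it normalizes $G \cap Q$, and we compare indices.

For (2), we may assume that $e$ is an edge of $T$. Suppose first that $H_e$ contains a loxodromic element $c$, and that $c$ fixes $ge'$, with $e'$ in $T$. By Lemma~\ref{product}(2), $g \in A \times K$. As $H \cap gHg^{-1}$ is infinite, $g \in H \times K$. So $ge'$ lies in $T$, and we apply Proposition~\ref{jsj}(3).

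Otherwise $e$ joins a surface vertex to a rigid vertex $w$. Suppose that $H_e$ contains an element $c$ of infinite order, and that $c$ fixes $ge'$. Write $g^{-1}cg = c'y$, with $c' \in H_{e'}$ and $y \in K$. By Lemma~\ref{product}(4), $y$ has finite order, so a power of $c$ is conjugate to the same power of $c'$. Hence $c'$ has infinite order. It is not loxodromic, by Lemma~\ref{product}(2). So $ge'$ has a surface endpoint, at which $c$ fixes no other edge. It follows that the fixed tree of $c$ is a star with centre $w$.

Finally, if $H_e$ is finite, then every edge at $w$ is a translate of $e$. If $G_e$ fixes such an edge, then it is its full stabilizer, by (1). So again it fixes no other edge at the surface endpoint.
\end{proof}

\begin{proposition}\label{automorphism}
An endomorphism $\varphi$ of $G$ which is inner on the stabilizer of every rigid vertex of $\cS$ is an automorphism.
\end{proposition}

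\begin{proof}
Let $x$ be a surface vertex of $T$. We first show that $\varphi(G_x)$ is a conjugate of $G_x = \Sigma \times K$. Put $Z = F \times K$. On $C_i \times K$ we have $\varphi = \ad(g_i)$ for some $g_i$, and we may assume that $g_1 = 1$. Then $\varphi(Z) = Z$. So the normalizer $N_G(Z)$ contains all the $g_i$, as well as $\varphi(G_x)$.

Collapse the edges of $\cS$ which are not incident to $Gx$, and consider the subtree fixed by $Z$. If $Z$ fixes two edges at $gx$, then $Z \leq gZg^{-1}$, and so $g \in N_G(Z)$ by Lemma~\ref{hub}(1). Hence the vertices $gx$ of this subtree with $g \notin N_G(Z)$ have valence one, and we delete them. The action of $N_G(Z)/Z$ on what remains satisfies the assumptions of Lemma~\ref{planar}, because $\cS/G$ is a tree. The image of $\varphi(G_x)$ in $N_G(Z)/Z$ is generated by the elements $g_ic_ig_i^{-1}$, whose product is $1$. So $\varphi(G_x)$ is a conjugate of $G_x$.

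Now fix a finite subtree of $T$ which is a strict fundamental domain for $\cS$. For each of its vertices $w$ we have $g_w \in G$ with $\varphi(G_w) = g_wG_wg_w^{-1}$, and with $\varphi = \ad(g_w)$ on $G_w$ if $w$ is rigid. Let $e = [w,w']$ be one of its edges, with $w$ as in Lemma~\ref{hub}(2). The group $\varphi(G_e) = g_wG_eg_w^{-1}$ fixes $g_{w'}w'$. This vertex is not in the orbit of $w$, and so it is adjacent to $g_ww$. Thus the vertices $g_ww$ span another strict fundamental domain, and their stabilizers generate $G$. So $\varphi$ is onto, and $G$ is Hopfian.
\end{proof}

\subsection{Shortening}\label{sec_shortening}

We need two results on $\mathbb{R}$-trees, which we state for our pair $(H,(E_i))$. An arc is {\em stable} if all its subarcs have the same pointwise stabilizer.

\begin{fact}[{\cite[Theorem~5.1]{gui}}]\label{rips}
Let $H$ act minimally and non-trivially on an $\mathbb{R}$-tree $Y_0$, with each $E_i$ fixing a point. Suppose that tripods and unstable arcs have finite stabilizers, of bounded order. Then either $H$ splits over a finite group relative to the $E_i$, or $Y_0$ is a graph of actions whose pieces are of three types: simplicial; of Seifert type (dual, modulo the kernel, to an arational measured foliation on a $2$-orbifold); and axial (a line with dense orbits).
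\end{fact}

\begin{fact}[{\cite[Section~5]{rs}, \cite[Theorem~4.15]{rw}; see also \cite[Section~5]{gm}}]\label{seifert}
In such a graph of actions, let $\Omega \subseteq H$ be finite and let $y \in Y_0$. Suppose that some segment $[y,ay]$, with $a \in \Omega$, shares an arc with a piece of Seifert type with finite kernel. Then there is $\sigma \in \mathrm{Aut}(H)$, inner on every point stabilizer, such that:
$$\sum_{a \in \Omega} d(y,\sigma(a)y) < \sum_{a \in \Omega} d(y,ay).$$
\end{fact}

\begin{definition}
A vertex $u'$ of the tree of groups in Notation~\ref{stallings} is {\em bounded} for a placement $(\alpha,\bar{q})$ in $P$ if there is $h \in P$ such that $\alpha(A_{u'}) \leq hBh^{-1}$, and $q_i \in hB$ whenever $u(i) = u'$.
\end{definition}

\begin{proposition}\label{shortening}
Let $(\alpha,\bar{q})$ be an admissible placement in $P$ such that $\alpha$ agrees with the inclusion on $H$, up to conjugation in $P$. Then there is an admissible placement $(\alpha',\bar{q}')$ in $P$ for which $u$ is bounded. Moreover, for each vertex $u' \neq u$ there is $\gamma \in P$ such that $\alpha' = \ad(\gamma) \circ \alpha$ on $A_{u'}$, and $q'_i = \gamma q_i$ whenever $u(i) = u'$.
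\end{proposition}

\begin{proof}
\underline{\em Step 1}. A shortest homomorphism.

Let $\cD$ be the set of homomorphisms $\beta : H \to P$ which agree with $\alpha$ up to conjugation on each rigid vertex group of $T$. Let $\beta \in \cD$, and let $\gamma_w \in P$ be the conjugating elements at the rigid vertices $w$ of a fundamental domain. Extend $\beta$ to $G$ by $\ad(\gamma_w) \circ j_{\alpha,\bar{q}}$ on $G_w$, and by the identity on $K$. By Notation~\ref{Stree}, the extension comes from a placement $(\alpha',\bar{q}')$ in $P$ satisfying the last sentence of the proposition. This placement is admissible, by Proposition~\ref{automorphism}, Lemma~\ref{transfer}(1) and the fact that finite subgroups fix rigid vertices.

In particular $\beta$ is injective. By Proposition~\ref{jsj}(1), if $\beta(c)$ is loxodromic then so is $c$. Together with Lemma~\ref{cyclic}, this gives:
\begin{itemize}
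\item[$(*)$] If $C \leq H$ and $\beta(C)$ satisfies the assumption of Lemma~\ref{arc}, then either $C$ is finite, or $C$ is virtually cyclic and has a central element $c$ such that $c$ and $\beta(c)$ are loxodromic.
\end{itemize}

Say that $E_i$ is {\em elementary} if it lies in $\El(c)$ for some loxodromic $c \in H$. Choose a finite set $\Omega \subseteq H$ which generates $H$ relative to the $E_i$ and contains generators of each elementary $E_i$. For each other $E_i$, we also require that $\langle \Omega \cap E_i \rangle$ be infinite and lie in no such $\El(c)$. Let $o$ be the base vertex of $X$, and put:
$$\lambda(\beta) = \sum_{a \in \Omega} d(o,\beta(a)o).$$
An element of $\cD$ is given by the $\gamma_w$ and by the images of generators of the surface vertex groups. These parameters are subject to finitely many equations over $P$, since the edge groups and the surface vertex groups of $T$ are finitely presented. So they form an internal set, on which $\lambda$ is internal. Fix $\beta \in \cD$ with $\lambda = \lambda(\beta)$ minimal, and a corresponding $(\alpha',\bar{q}')$.

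Each element of $\beta(E_i)$ moves $q'_io$ a finite distance. Applying $(*)$ to $\langle \Omega \cap E_i \rangle$ and the points $o$ and $q'_io$, we get:
\begin{itemize}
\item[$(**)$] If $E_i$ is not elementary, then $d(o,q'_io)/(\lambda+1)$ is finite.
\end{itemize}

\smallskip
\noindent \underline{\em Step 2}. The number $\lambda$ is finite.

Suppose not. Divide the metric of $\st X$ by $\lambda$, keep the points at finite distance from $o$, and identify points at infinitesimal distance. The result is an $\mathbb{R}$-tree $Y$. By $(**)$, $H$ acts on $Y$ through $\beta$. Since $\cD$ is invariant under conjugation in $P$, the function $\sum_{a \in \Omega} d(y,ay)$ on $Y$ has its minimum $1$ at $o$. So the action is non-trivial. The point $o$ lies in the minimal subtree $Y_0$, since otherwise moving it slightly towards $Y_0$ would decrease the sum.

Arc stabilizers are described by $(*)$. If an arc has infinite stabilizer and $c$ is as in $(*)$, then the axis of $\beta(c)$ defines a line $\ell_c$ in $Y$, which is the fixed set of every non-trivial power of $c$. The stabilizer of any subarc centralizes such a power, and so it fixes $\ell_c$ pointwise. Hence tripods and unstable arcs have finite stabilizers.

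It also follows that a subgroup consisting of elliptic elements fixes a point of $Y_0$. Indeed, its finitely generated subgroups do, and the fixed set of an infinite one is a point or $\ell_c \cap Y_0$, so these fixed sets stabilize. In particular the members of $\cH$ fix points of $Y_0$.

By Fact~\ref{rips} and Notation~\ref{stallings}(3), $Y_0$ is a graph of actions. There are no axial pieces. Indeed, the stabilizer of such a piece commensurates a loxodromic cyclic subgroup: one in the kernel, if the kernel is infinite, and any one acting by non-trivial translations otherwise. So it is virtually cyclic, by Lemma~\ref{cyclic}, and cannot have dense orbits. The Seifert pieces contain tripods, so they have finite kernels. The edges of the simplicial pieces have infinite stabilizers, by Notation~\ref{stallings}(3).

An element which is hyperbolic in $Y_0$ has an axis sharing an arc with some piece. So it is hyperbolic in the splitting dual to an edge of a simplicial piece, or to a two-sided simple closed curve approximating the foliation of a Seifert piece. These are cyclic splittings; note that such a curve is hyperbolic in $Y_0$, and hence loxodromic. Therefore every rigid subgroup fixes a point of $Y_0$. Consequently, a homomorphism $H \to P$ which agrees with $\beta$ up to conjugation on each point stabilizer of $Y_0$ belongs to $\cD$.

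Some segment $[o,ao]$, with $a \in \Omega$, shares an arc with a piece. If the piece is of Seifert type, then Fact~\ref{seifert} gives $\beta \circ \sigma \in \cD$ with smaller $\lambda$, a contradiction.

If the piece is simplicial, choose a short segment $[y_1,y_2]$ in this arc, inside an edge, which is disjoint from its other translates and is not flipped. Removing its orbit gives a splitting with one edge. This is an amalgam $H = H_1 *_C H_2$, since $H$ is generated by torsion. Here $H_i$ stabilizes the component $Y_i$ containing $y_i$. Let $c \in C$ be as in $(*)$. The translation length of $\beta(c)$ is infinitesimal compared with $\lambda$. So some power $z = \beta(c)^n$, with $n \in \st\mathbb{Z}$, acts on $Y$ and sends $y_2$ to $y_1$.

Let $\beta'$ be $\beta$ on $H_1$ and $\ad(z) \circ \beta$ on $H_2$. Then $\beta' \in \cD$. The map which is the identity on $Y_1$, is $z$ on $Y_2$, and is constant on $[y_1,y_2]$ extends to a $1$-Lipschitz map $Y_0 \to Y$, equivariant for $\beta'$. At the image of $o$, the total displacement of $\beta'(\Omega)$ is less than $1$. So a conjugate of $\beta'$ has smaller $\lambda$, a contradiction.

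\smallskip
\noindent \underline{\em Step 3}. Conclusion.

By Step~2 and $(**)$, we have $\beta(\Omega) \subseteq B$, and $q'_i \in B$ for each non-elementary $E_i$. Hence $\beta(H) \leq B$. Suppose that $E_i$ is elementary and $q'_i \notin B$. Applying $(*)$ to $E_i$ and the points $o$ and $q'_io$, we find a central $c \in E_i$ with $c$ and $\beta(c)$ loxodromic. Both points are at finite distance from the axis of $\beta(c)$, and $\beta(c)$ has finite translation length. So $\beta(c)^nq'_i \in B$ for some $n \in \st\mathbb{Z}$. By Lemma~\ref{twist} we may replace $q'_i$ with this element. After these replacements $u$ is bounded.
\end{proof}

\subsection{A Proof of Proposition~\ref{step}}

\begin{proof}[Proof of Proposition~\ref{step} when $W_J$ is not affine]
By Notation~\ref{stallings}(2), a vertex with finite group is bounded for every placement in $P$. Starting from the inclusion, apply Proposition~\ref{shortening} once for each vertex with infinite group. We obtain an admissible placement $(\alpha,\bar{q})$ in $P$ for which every vertex $u$ is bounded, say with witness $h_u$. Choose a root $u_0$. After conjugation we may assume that $h_{u_0} = 1$.

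Let $e = (u,u')$ be an edge, oriented away from the root, with finite group $F_e$. Apply Lemma~\ref{finite_in_B} to the group $h_{u'}^{-1}\alpha(F_e)h_{u'}$ and the element $h_u^{-1}h_{u'}$. It gives $I_e \subseteq J$ and a factorization:
$$h_u^{-1}h_{u'} = b_ez_eb'_e.$$
Here $b_e, b'_e \in B$, the element $z_e \in P$ centralizes $W_{I_e}$, and $b'_eh_{u'}^{-1}$ conjugates $\alpha(F_e)$ into $W_{I_e}$. Add a stable letter $t_e$ for each $I_e \cup J^\perp$, and let $D^+$ be generated by $D$ and these letters. Define $h^+_{u_0} = 1$ and $h^+_{u'} = h^+_ub_et_eb'_e$, and put:
$$\alpha^+ = \ad(h^+_uh_u^{-1}) \circ \alpha \ \text{ on } A_u, \qquad q^+_i = h^+_{u(i)}h_{u(i)}^{-1}q_i.$$
The two definitions of $\alpha^+$ on $F_e$ agree, because $t_e$ and $z_e$ both centralize $W_{I_e}$. So $(\alpha^+,\bar{q}^+)$ is a placement in the group generated by $B$ and the $t_e$, and this group lies in $\Gamma_{k-1}(D^+)$.

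Every finite subgroup of $G$ is conjugate into some $A_u \times K$ or some $G_i$, and on these groups $j_{\alpha^+,\bar{q}^+}$ agrees with $j_{\alpha,\bar{q}}$ up to conjugation. By (\ref{hnn}), for almost all $n$ there is a homomorphism $D^+ \to D$ which fixes $D$ and sends each $t_e$ to the $n$-th coordinate of $z_e$. Their ultraproduct $\pi$ sends $h^+_u$ to $h_u$. Thus $\pi \circ j_{\alpha^+,\bar{q}^+} = j_{\alpha,\bar{q}}$, and the new placement is admissible by Lemma~\ref{transfer}(2).
\end{proof}

\section{Torsion-Generated Models are Coxeter Groups}

In this section we prove Theorems~\ref{main} and~\ref{criterion}, and Corollary~\ref{finitely_many}.

\begin{lemma}\label{descent}
If $G$ has a realization of level $k \geq 1$, then it has one of level $k-1$.
\end{lemma}

\begin{proof}
Take a realization $(V,D,j)$ of level $k$ with least complexity. If the complexity is zero, then $j(G)$ fixes a translate of $v_0$, and a conjugate of $j$ has level $k-1$.

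Suppose that the complexity is $n > 0$, and use Notation~\ref{setup}. Let $(\alpha,\bar{q})$ be given by Proposition~\ref{step}, and put $j^+ = j_{\alpha,\bar{q}}$. Then $(V^+,D^+,j^+)$ is a realization of level $k$. Let $\cT^+$ be its Bass--Serre tree. There is a natural $\Gamma_k(D)$-equivariant map $\cT \to \cT^+$. Let $\cT_i^+$ be the image of $\cT_i$, translated by $q_ip_i^{-1}$. This subtree is invariant under $j^+(G_i)$ and contains $q_iv_0 = v_0$. Also, $j^+(A \times K)$ fixes $v_0$. So the $j^+(G)$-translates of $v_0$ and of the $\cT_i^+$ form a subtree with finite quotient. It has at most $n-1$ orbits of $P$-vertices, since the trees $\cT_i/G_i$ together have $n-1$ such vertices. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
By Lemma~\ref{descent}, $G$ has a realization $(V,D,j)$ of level $0$. Then $j(G)$ is a subgroup of $V$ generated by finitely many reflections, and Fact~\ref{parabolic}(3) applies. An involution $g \in G$ is conjugate to $j(g)$ in $\st V$. So $j(g)$ is a reflection of $V$ if and only if $g$ is a reflection of $\st W$.
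\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
This follows from Lemma~\ref{start}(1) and Theorem~\ref{criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{finitely_many}]
Let $G$ be existentially closed in $\st W$, and let $S'$ be a Coxeter generating set of $G$. The maximal spherical subsets of $S'$ cover $S'$, and they generate pairwise non-conjugate maximal finite subgroups of $G$. These subgroups remain maximal and non-conjugate in $\st W$. So their number and their orders are bounded in terms of $W$. This bounds both $|S'|$ and the finite entries of the Coxeter matrix of $S'$.
\end{proof}

\section{Torsion-Rigidity in Even Coxeter Groups}

In this section we prove Theorem~\ref{even}. Recall that a Coxeter system is even if all its finite labels $m(s,t)$, for $s \neq t$, are even. We use the following properties of finite dihedral subgroups, as in \cite[Section~3.1]{mps}.

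\begin{fact}\label{dihedral}
Let $(W,S)$ be a Coxeter system.
\begin{enumerate}[(1)]
\item Two distinct reflections generating a finite group lie in a finite parabolic subgroup of rank two.
\item If $(W,S)$ is even, then distinct elements of $S$ are not conjugate.
\end{enumerate}
\end{fact}

It follows that in an even system $S$ is in bijection with the set of conjugacy classes of reflections. Moreover, for $s \neq t$, the label $m(s,t)$ is the largest finite order of a product of a conjugate of $s$ and a conjugate of $t$, or $\infty$ if no such product has finite order.

\begin{proof}[Proof of Theorem~\ref{even}]
Let $(W,S)$ be even, and let $G$ be finitely torsion-generated with the same $\forall\exists$-theory as $W$. Embed $G$ in $\st W$ as an existentially closed subgroup, and let $S'$ be given by Theorem~\ref{criterion}.

Let $F$ be a finite group. The conjugacy classes of homomorphisms $F \to G$ inject into those of homomorphisms $F \to \st W$. The latter correspond to the finitely many classes of homomorphisms $F \to W$. The existence of at least a given number of classes is expressed by an $\exists\forall$-sentence, so the injection is a bijection. In particular, it matches the conjugacy classes of reflections of $(G,S')$ and of $(W,S)$. It also matches the conjugacy classes of pairs of reflections generating finite groups. By the remark after Fact~\ref{dihedral}, it remains to see that $(G,S')$ is even.

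Suppose that distinct $s', t' \in S'$ have a product of odd order. By Fact~\ref{dihedral}(1) and the evenness of $(W,S)$, the group $\langle s', t' \rangle$ is properly contained in a finite subgroup of $\st W$ generated by two reflections. By the bijection above, such a subgroup can be found in $G$. Applying Fact~\ref{dihedral}(1) in $(G,S')$, we obtain a proper inclusion between two parabolic subgroups of rank two. This contradicts Fact~\ref{parabolic}(1). So $(G,S')$ is even, it has the same Coxeter matrix as $(W,S)$, and $G \cong W$.
\end{proof}

\end{document}
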